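\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\MA}{{\rm MA}}
\newcommand{\psh}{{\rm PSH}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Fc}{\mathcal F}
\numberwithin{equation}{section}

\begin{document}

\title[Envelopes of viscosity supersolutions]{The Monge-Amp\`ere measure of the envelope of a viscosity supersolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

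\begin{abstract}
We compute the Monge-Amp\`ere measure of the quasi-psh envelope of a viscosity supersolution, on any complex manifold and for any smooth reference form, when the right-hand side is finite and locally square integrable. In particular the envelope is a pluripotential supersolution. We show that this fails for every exponent $p<2$. In the converse direction we prove an Alexandrov theorem for all $p>1$, and deduce that continuous solutions of non-degenerate complex Monge-Amp\`ere equations with smooth data are smooth off a closed set of measure zero.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

There are two notions of weak supersolution for the complex Monge-Amp\`ere equation
\begin{equation}\tag{CMA}
(\theta+dd^c u)^n=f\,dV .
\end{equation}
The pluripotential one \cite{BT76,BT82} is an inequality between measures. The viscosity one \cite{EGZ11,Wan12} is a pointwise inequality on test functions.

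Guedj, Lu and Zeriahi related the two in \cite[Theorem A]{GLZ19}: if the right-hand side is continuous, then the envelope of a viscosity supersolution is a pluripotential supersolution. They treat big classes on compact K\"ahler manifolds, and bounded pseudoconvex domains. Their proof goes through the viscosity comparison principle, which requires continuous data. In this paper we determine how rough the right-hand side may be, we remove the geometric assumptions, and we replace the inequality by an identity.

Let $X$ be a connected complex manifold of dimension $n$, let $dV$ be a smooth volume form, and let $\theta$ be a smooth real $(1,1)$-form, not necessarily closed. For a function $v$ on $X$ we set
$$
\Fc(v):=\{\f\in\psh(X,\theta):\f\le v\},\qquad P_\theta(v):=(\sup\Fc(v))^* .
$$
We say that $v$ \emph{has an envelope} if $\Fc(v)$ is non-empty and locally uniformly bounded from above. A \emph{lower test} for $v$ at $x$ is a $C^2$ function $q$ such that $q\le v$ near $x$ and $q(x)=v(x)$. We define the \emph{viscosity density} of $v$ by
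$$
M_\theta(v)(x):=\sup\Big\{\frac{(\theta+dd^cq)_+^n}{dV}(x)\ :\ q\text{ is a lower test for $v$ at }x\Big\}\in[0,+\infty].
$$
Here $\sup\emptyset=0$, and $\alpha_+$ stands for $\alpha$ if $\alpha\geq 0$ and for $0$ otherwise. Thus a lower semicontinuous (lsc) function $v$ is a viscosity supersolution of (CMA) exactly when $M_\theta(v)\le f$ at every point. We write $\MA_\theta$ for the non-pluripolar Monge-Amp\`ere operator, and we drop the subscript when $\theta=0$.

\begin{thmA}
Let $f:X\to[0,+\infty)$ be locally square integrable, and let $v:X\to(-\infty,+\infty]$ be a viscosity supersolution of {\rm (CMA)} which has an envelope. Then
$$
\MA_\theta(P_\theta(v))=\one_{\{P_\theta(v)=v\}}M_\theta(v)\,dV\le f\,dV .
$$
Moreover $\one_{\{\f=v\}}\MA_\theta(\f)=\one_{\{\f=v\}}M_\theta(v)\,dV$ for every $\f\in\Fc(v)$.
\end{thmA}

Identities of this kind were known for regular obstacles. They go back to Berman \cite{Ber09,Ber19}. The closest result is that of Di Nezza and Trapani \cite[Theorem 1]{DNT21}, where $X$ is compact K\"ahler, $\theta$ is closed and $v$ has bounded Laplacian. For such a function $M_\theta(v)$ is bounded and $M_\theta(v)dV=(\theta+dd^cv)^n$ almost everywhere on the contact set, so this is a special case of Theorem A. For rough obstacles it was known that the measure is carried by the contact set \cite{BT82,GLZ19,GL22}.

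The proof combines a bounded variant of Berman's penalization \cite{Ber19}, which is also the starting point of \cite{GLZ19}, with an Alexandrov-Bakelman-Pucci estimate for lsc functions and measurable data.

In view of Ko\l odziej's estimate \cite{Kol98} one would expect Theorem A to hold for $f\in L^p$, $p>1$. One would also expect pluripolar sets to play no role. Both expectations are wrong, and $L^2$ cannot be replaced by any larger Orlicz class:

\begin{thmB}
Let $\D^n$ be the unit polydisc, $n\geq 1$.
\begin{enumerate}
\item Let $\Phi:[0,+\infty)\to[0,+\infty)$ be non-decreasing, with $\liminf_{t\to+\infty}\Phi(t)/t^2=0$. There is a continuous psh function $v=P(v)$ on $\D^n$ such that $M(v)$ is finite everywhere and $\Phi(M(v))$ is integrable, while $(dd^cv)^n$ is not absolutely continuous.
\item There is a continuous psh function $v$ on $\D^n$ which has no lower test outside a pluripolar set, while $(dd^cv)^n=h\,dV$ with $1\le h\in L^1$.
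\end{enumerate}
\end{thmB}

The exponent $2$ is also optimal on compact K\"ahler manifolds (Remark \ref{rem:compact}). The range $p>1$ reappears when the assumption is made on the pluripotential side. Using envelopes again, we prove:

\begin{thmC}
Let $u$ be a continuous psh function on an open set $\Omega\subset\C^n$, with $(dd^cu)^n=h\,dV$ and $h\in L^p_\loc$ for some $p>1$.
\begin{enumerate}
\item The function $u$ has a second order Taylor expansion at almost every point of $\{h>0\}$, and $M(u)=h$ almost everywhere in $\Omega$.
\item If $h=F(z,u)$ with $F$ smooth and positive, then $u$ is smooth outside a relatively closed set of Lebesgue measure zero.
\end{enumerate}
\end{thmC}

Dinew and Dinew showed that psh functions have \emph{upper} tests almost everywhere \cite{DD16}. Lower tests do require the hypotheses of (1). Theorem B(2) rules out $p=1$, and its proof shows that one has to restrict to $\{h>0\}$ (Remark \ref{rem:zero}). Continuity is needed even for $h=1$: J.~Wang and W.~Wang have constructed a bounded solution which is nowhere differentiable \cite[Theorem 1.2]{WW26}. They also give continuous solutions which are not in $W^{2,1}_\loc$. For the real equation the singular set has zero measure in codimension one \cite{Moo15}. We do not obtain a bound on its dimension here.

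\smallskip

We also prove the following complements to Theorem A:
\begin{itemize}
\item the right-hand side may depend on the unknown, with no continuity or monotonicity (Corollary \ref{cor:rhs}, which contains all the versions of \cite[Theorem A]{GLZ19});
\item in a big class on a compact K\"ahler manifold, the viscosity inequality is needed only on the contact set (Theorem \ref{thm:big});
\item bounded viscosity supersolutions on a compact K\"ahler manifold need not be quasi-continuous, which answers a question from \cite[Section 5.2]{GLZ19} (Proposition \ref{pro:qc}).
\end{itemize}

\medskip
\noindent{\bf Organization of the paper.}
Section \ref{sec:prelim} collects background material. Theorems A, B and C are proved in Sections \ref{sec:env}, \ref{sec:examples} and \ref{sec:diff} respectively.

\section{Preliminaries}\label{sec:prelim}

The measure $M_\theta(v)dV$ does not depend on the choice of $dV$. In local coordinates we always take $dV=(dd^c|z|^2)^n$, so that $(dd^cq)^n=\det(q_{j\bar k})dV$. A \emph{ball} is a Euclidean ball which is relatively compact in a chart, and pluripolar means locally pluripolar. Given a ball $B$ we fix $\tau=A|z|^2$ with $-dd^c\tau\le\theta\le dd^c\tau$ near $\bar B$.

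\subsection{Monge-Amp\`ere measures}

A function $\f$ is $\theta$-psh if and only if $\f+\rho$ is psh for every local smooth function $\rho$ with $dd^c\rho\ge\theta$. The usual facts on maxima, gluing, monotone limits and upper envelopes therefore hold even if $\theta$ is not closed. In particular $P_\theta(v)\le v$ outside a pluripolar set \cite{BT82}.

For bounded $\f$ one defines $\MA_\theta(\f)$ on $B$ by expanding $(dd^c(\f+\tau)+(\theta-dd^c\tau))^n$. This operator is local in the plurifine topology \cite{BT87}. For general $\f$ one sets, as in \cite{BT87,BEGZ10},
$$
\f^{(t)}:=\max(\f,\tau-t),\qquad
\MA_\theta(\f):=\lim_{t\to+\infty}\one_{\{\f>\tau-t\}}\MA_\theta(\f^{(t)}).
$$
This Borel measure does not charge pluripolar sets, and it agrees with $\MA_\theta(\f^{(t)})$ on $\{\f>\tau-t\}$.

We use the following form of the Bedford-Taylor convergence theorem \cite[Theorem 4.26]{GZ17}. Let $\f_j,\f$ be $\theta$-psh and let $h_j,h$ be quasi-continuous, all locally uniformly bounded. If $\f_j\to\f$ and $h_j\to h$ locally in capacity, then
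\begin{equation}\label{eq:conv}
h_j\MA_\theta(\f_j)\to h\,\MA_\theta(\f)\quad\text{weakly}.
\end{equation}
The condition on $(\f_j)$ holds when this sequence is monotone and converges to $\f$ almost everywhere.

Finally, if $\f\le u$ are $\theta$-psh, then
\begin{equation}\label{eq:max}
\one_{\{\f=u\}}\MA_\theta(\f)\le\one_{\{\f=u\}}\MA_\theta(u).
\end{equation}
Indeed, by truncation we can assume that both functions are bounded. Locality gives $\MA_\theta(\max(\f+\e,u))\ge\one_{\{\f=u\}}\MA_\theta(\f)$, and we let $\e\to0$.

\subsection{Expansions in the mean}

A real polynomial $Q$ of degree at most two is an \emph{$L^1$-expansion} of $\f$ at $x$ if
$$
\int_{B(x,r)}|\f-Q|\,dV=o(r^{2n+2})\quad\text{as }r\to0 .
$$
A function whose Laplacian is a measure has an $L^1$-expansion at almost every point \cite[Section 4]{ABC14}. This applies to $\theta$-psh functions. For these $Q(x)=\f(x)$, because the means of $\f$ on $B(x,r)$ converge to $\f(x)$.

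\begin{lem}\label{lem:density}
Let $K$ have Lebesgue density one at $x$, and let $R$ be a real polynomial of degree at most two with $R(x)=0$. If $\int_{K\cap B(x,r)}R_+dV=o(r^{2n+2})$, then $R$ is a non-positive quadratic form in $z-x$.
\end{lem}

\begin{proof}
Write $R(x+\zeta)=R_1(\zeta)+R_2(\zeta)$ with $R_i$ homogeneous of degree $i$. The sets $K_r=\{|\zeta|<1:x+r\zeta\in K\}$ converge in measure to the unit ball, and $\int_{K_r}(R_1+rR_2)_+dV=o(r)$. Hence $R_1\le0$, so that $R_1=0$, and then $R_2\le0$.
\end{proof}

\begin{lem}\label{lem:reg}
Let $\f$ be $\theta$-psh near a closed ball $\bar B$. There are smooth functions $\psi_\e$ on $\bar B$, decreasing to $\f$ as $\e\searrow0$, such that $\theta+dd^c\psi_\e>0$. Moreover $dd^c\psi_\e(x)\to dd^cQ$ whenever $\f$ has an $L^1$-expansion $Q$ at $x\in B$.
\end{lem}

\begin{proof}
Let $\kappa_\e$ be a radial mollifier and set $\psi_\e=(\f+\tau)*\kappa_\e-\tau+C\e|z|^2$. These functions decrease to $\f$. Since $\tau*\kappa_\e-\tau$ is constant,
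$$
\theta+dd^c\psi_\e\ge\theta-\theta*\kappa_\e+C\e\,dd^c|z|^2>0
$$
if $C$ is large. The second derivatives of $(\f-Q)*\kappa_\e$ at $x$ are bounded by a multiple of $\e^{-2n-2}\int_{B(x,\e)}|\f-Q|\,dV$, which gives the last claim.
\end{proof}

\subsection{The viscosity density}

\begin{lem}
If $v>-\infty$ is lsc, then $M_\theta(v)$ is a Borel function.
\end{lem}

\begin{proof}
We work in a chart and fix $t\ge0$. The map $\alpha\mapsto\alpha_+^n$ is continuous. Hence $M_\theta(v)(x)>t$ if and only if, for all large integers $k$, there is a polynomial $J$ of degree at most two, with $J(0)=0$ and coefficients bounded by $k$, such that
\begin{gather*}
v(x)\le k,\qquad v(x+\zeta)\ge v(x)+J(\zeta)\ \text{ for }|\zeta|<1/k,\\
(\theta(x)+dd^cJ)^n_+\ge(t+1/k)\,dV .
\end{gather*}
When $k$ is fixed and $x$ ranges over a compact set, these pairs $(x,J)$ form a compact set, because $v$ is lsc. Thus $\{M_\theta(v)>t\}$ is $\sigma$-compact.
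\end{proof}

\section{Envelopes of viscosity supersolutions}\label{sec:env}

\subsection{The lower bound}

One half of the identity requires no assumption on $M_\theta(v)$.

\begin{pro}\label{pro:lower}
If $v>-\infty$ is lsc and $\f$ is $\theta$-psh, then
$$
\MA_\theta(\f)\ge\one_{\{\f=v\}}M_\theta(v)\,dV .
$$
\end{pro}

\begin{proof}
We work in a ball. We can assume that $\f$ is bounded, since the result for $\f^{(t)}$ gives the result for $\f$ on $\{\f>\tau-t\}$. Let $Q_x$ be the $L^1$-expansion of $\f$ at $x$. By Lemma \ref{lem:reg}, \eqref{eq:conv} and Fatou's lemma, the form $\alpha(x):=\theta(x)+dd^cQ_x$ is semipositive almost everywhere, and $\MA_\theta(\f)\ge\alpha^n$.

Let $x\in K:=\{\f=v\}$ be a point of density one where $Q_x$ exists, and let $q$ be a lower test for $v$ at $x$. Near $x$ we have $q-Q_x\le\f-Q_x$ on $K$. Lemma \ref{lem:density} therefore applies to the second order Taylor polynomial of $q-Q_x$, and gives $(\theta+dd^cq)(x)\le\alpha(x)$. Thus $M_\theta(v)dV\le\alpha^n$ almost everywhere on $K$.
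\end{proof}

\subsection{A maximum principle with measurable data}

The next estimate replaces the viscosity comparison principle. Comparing real and complex Hessians to obtain $L^2$ bounds is an idea of Cheng and Yau, see \cite{CP92,Blo05}. Estimates of this type were proved in \cite{Wan12} for continuous psh functions and continuous densities, and in \cite{DD19} for pluripotential supersolutions with $L^2$ densities. We cannot regularize $v$ by inf-convolution, as this would replace $f$ by its local supremum. We apply Alexandrov's theorem to a Legendre transform instead.

\begin{pro}\label{pro:abp}
Let $B$ be a ball and let $v:\bar B\to(-\infty,+\infty]$ be lsc. Assume that $f:=M_\theta(v)$ is finite at every point of $B$. Let $\f\in C^2(\bar B)$ be $\theta$-psh, with $\MA_\theta(\f)=g\,dV$ and $\f\le v$ on $\partial B$. Then
$$
\max_{\bar B}(\f-v)\le C_n\,{\rm diam}(B)\Big(\int_{\{\f>v\}}(f-g)_+^2\,dV\Big)^{\frac1{2n}} .
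$$
\end{pro}

\begin{proof}
Set $w=v-\f$ and $G=\one_{\{\f>v\}}(f-g)_+^2$. We can assume that $\min w=w(x_0)=-m<0$. Identify $\C^n$ with $\R^{2n}$ and consider the convex function
$$
L(\xi):=\max_{z\in\bar B}\,(\xi\cdot z-w(z)).
$$
By Alexandrov's theorem \cite[Chapter 13]{RW98}, the ball $\{|\xi|<m/{\rm diam}(B)\}$ contains a Borel set $N$ of full measure with the following property. At each $\xi\in N$ the function $L$ has a second order Taylor expansion, with Hessian $S=S(\xi)\ge0$, and $\nabla L$ is differentiable relative to its domain, with derivative $S$.

Fix $\xi\in N$. The maximum defining $L(\xi)$ is attained at $x=\nabla L(\xi)$. We have $w(x)\le-m+\xi\cdot(x-x_0)<0$, so $x\in B$ and $\f(x)>v(x)$. Let $\e>0$ and $S_\e=S+\e I$. For all $z\in \bar B$ and all small $\eta$,
\begin{align*}
w(z)&\ge(\xi+\eta)\cdot z-L(\xi+\eta)\\
&\ge w(x)+(\xi+\eta)\cdot(z-x)-\tfrac12\,\eta\cdot S_\e\eta .
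\end{align*}
Choosing $\eta=S_\e^{-1}(z-x)$ we get, for $z$ near $x$,
$$
w(z)\ge Q(z):=w(x)+\xi\cdot(z-x)+\tfrac12(z-x)\cdot S_\e^{-1}(z-x).
$$
Thus $\f+Q$ is a lower test for $v$ at $x$. The determinant is superadditive on semipositive hermitian matrices, so $g(x)+\det(Q_{j\bar k})\le f(x)$. Since $Q$ is convex we also have $\det D^2Q\le4^n\det(Q_{j\bar k})^2$, see \cite{Blo05}. It follows that $1\le4^nG(x)\det S_\e$. As $G(x)$ is \emph{finite}, we can let $\e\to0$ and obtain
\begin{equation}\label{eq:jac}
1\le4^n\,G(\nabla L(\xi))\det S(\xi),\qquad\xi\in N .
\end{equation}

In particular $S>0$ on $N$. Hence $\nabla L$ is injective on $N$, since $L$ is affine between two points where it has the same gradient. Moreover $N$ is a countable union of measurable sets on which $\nabla L$ is Lipschitz \cite[3.1.8]{Fed69}. Integrating \eqref{eq:jac} over $N$ and using the area formula, we conclude that $(m/{\rm diam}(B))^{2n}\le C_n\int_BG\,dV$.
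\end{proof}

\subsection{Smooth approximation and proof of Theorem A}

We need the following case of \cite[Theorem 1.1]{GL10}, which is due to \cite{CKNS85} when $\theta$ is closed and is classical semilinear theory when $n=1$. Let $B$ be a ball, and let $H(z,t)>0$ be smooth on $\bar B\times\R$ and non-decreasing in $t$. Let $\psi\in C^\infty(\bar B)$ satisfy $\theta+dd^c\psi>0$ and $\MA_\theta(\psi)\ge H(z,\psi)dV$. Then there is a $\theta$-psh function $\f\in C^\infty(\bar B)$ with $\MA_\theta(\f)=H(z,\f)dV$ and $\f=\psi$ on $\partial B$.

We prove a local form of Theorem A, in which nothing is assumed about $v$ outside an open set.

\begin{thm}\label{thm:local}
Let $v:X\to[-\infty,+\infty]$ have an envelope $u=P_\theta(v)$. Let $\Omega\subset X$ be an open set on which $v$ is lsc and $v>-\infty$. If $M_\theta(v)$ is finite on $\Omega$ and belongs to $L^2_\loc(\Omega)$, then
$$
\MA_\theta(u)=\one_{\{u=v\}}M_\theta(v)\,dV\quad\text{on }\Omega .
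$$
\end{thm}

\begin{proof}
Fix a ball $B\Subset\Omega$ and set $f=M_\theta(v)$. Choose smooth positive functions $g_j$ on $\bar B$ converging to $f$ in $L^2(B)$.

\smallskip
\emph{Step 1. For each $\f\in\Fc(v)$ there are $\theta$-psh functions $\f_j\in C^\infty(\bar B)$ and constants $\delta_j\to0$ such that}
\begin{equation}\label{eq:lift}
\f\le\f_j\le v+\delta_j,\qquad\MA_\theta(\f_j)\le g_j\,dV .
\end{equation}
Let $\psi_j\searrow\f$ be given by Lemma \ref{lem:reg}. The functions $(\psi_j-v)_+$ are upper semicontinuous and decrease to $0$ on $\bar B$, so
$$
\e_j:=1/j+\max_{\bar B}(\psi_j-v)_+\longrightarrow0 .
$$
Choose a smooth non-decreasing function $\chi_j:\R\to(0,1]$, equal to $1$ on $[\e_j,+\infty)$, such that $\chi_j(0)g_jdV<\MA_\theta(\psi_j)$ on $\bar B$. Let $\f_j$ be a smooth $\theta$-psh solution of
$$
\MA_\theta(\f_j)=\chi_j(\f_j-\psi_j)\,g_j\,dV\ \text{ in }B,\qquad\f_j=\psi_j\ \text{ on }\partial B .
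$$
At a positive maximum of $\psi_j-\f_j$ we would have $\MA_\theta(\psi_j)\le\MA_\theta(\f_j)\le\chi_j(0)g_jdV$, which is impossible. Hence $\f_j\ge\psi_j\ge\f$.

We have $\f_j-2\e_j\le v$ on $\partial B$. On the set $\{\f_j-2\e_j>v\}$ we have $\f_j-\psi_j>\e_j$, so that $\MA_\theta(\f_j)=g_jdV$ there. Proposition \ref{pro:abp} gives
$$
\f_j\le v+2\e_j+C\|f-g_j\|_{L^2(B)}^{1/n},
$$
and \eqref{eq:lift} follows.

\smallskip
\emph{Step 2. The $\f_j$ are uniformly bounded from above, and $\limsup\f_j\le u$ almost everywhere in $B$.}
Let $H_j$ be the harmonic function in $B$ with boundary values $\psi_j+\tau$. Then $\f_i+\tau\le H_j$ for $i\ge j$. The $\theta$-psh function $\f_\infty:=\lim_j(\sup_{i\ge j}\f_i)^*$ therefore satisfies
$$
\limsup_{B\ni z\to\zeta}\f_\infty(z)\le\inf_j\psi_j(\zeta)=\f(\zeta),\qquad\zeta\in\partial B .
$$
By \eqref{eq:lift} we have $\f_\infty\le v$ outside a pluripolar set $E\subset B$. Josefson's theorem provides a psh function $\sigma\le0$ on $B$, not identically $-\infty$, which equals $-\infty$ on $E$. For $\e>0$, the function equal to $\max(\f,\f_\infty+\e\sigma)$ on $B$ and to $\f$ elsewhere belongs to $\Fc(v)$. Hence $\f_\infty+\e\sigma\le u$, and we let $\e\to0$.

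\smallskip
\emph{Step 3. We have $\MA_\theta(u)\le f\,dV$ on $B$.}
By Choquet's lemma there is an increasing sequence $\f^k\in\Fc(v)$ converging to $u$ almost everywhere. Apply Step 1 to each $\f^k$. By Step 2 and dominated convergence we can choose $j(k)\ge k$ so that $w_k:=\f^k_{j(k)}$ satisfies $\int_B(w_k-u)_+dV\le1/k$. Since $w_k\ge\f^k$, it follows that $w_k\to u$ in $L^1(B)$. Now
$$
\f^k\le w_k\le\big(\sup_{i\ge k}w_i\big)^*,
$$
and both bounds converge monotonically to $u$ almost everywhere. Thus $w_k^{(t)}\to u^{(t)}$ locally in capacity, for each $t$.

Set $h_k=\min(w_k^{(t)}-\tau+t,1)$ and $h=\min(u^{(t)}-\tau+t,1)$. The function $h_k$ takes values in $[0,1]$ and vanishes outside the open set $\{w_k>\tau-t\}$. Hence $h_k\MA_\theta(w_k^{(t)})\le g_{j(k)}dV$, and \eqref{eq:conv} yields $h\,\MA_\theta(u^{(t)})\le f\,dV$. This proves the claim on $\{u>\tau-t+1\}$, and we let $t\to+\infty$.

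\smallskip
\emph{Conclusion.}
Let $x\in\Omega$ and $c\in\R$ satisfy $u(x)<c<v(x)$. Set $q=c-A'|z-x|^2$ with $A'$ large. On a small ball $B'$ around $x$ we have $\theta+dd^cq<0$ and $u<q<v$. Let $v'$ be equal to $q$ on $B'$ and to $v$ elsewhere. Then $\Fc(v')=\Fc(v)$, and $M_\theta(v')=0$ on $B'$. Steps 1 to 3, applied to $v'$, show that $\MA_\theta(u)=0$ on $B'$.

Since $\{u>v\}$ is pluripolar, we have proved that $\MA_\theta(u)\le\one_{\{u=v\}}f\,dV$ on $\Omega$. The reverse inequality is Proposition \ref{pro:lower}.
\end{proof}

\begin{proof}[Proof of Theorem A]
The first assertion is Theorem \ref{thm:local} with $\Omega=X$. If $\f\in\Fc(v)$, then $\{\f=v\}$ is contained in $\{\f=P_\theta(v)\}$ up to a pluripolar set. By \eqref{eq:max},
$$
\one_{\{\f=v\}}\MA_\theta(\f)\le\MA_\theta(P_\theta(v))\le M_\theta(v)\,dV,
$$
and we conclude by Proposition \ref{pro:lower}.
\end{proof}

\begin{rem}
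Theorem \ref{thm:local} shows that the hypotheses of Theorem A are needed only outside a \emph{closed} pluripolar set. By Theorem B(2) closedness cannot be dropped, even when $f=0$.
\end{rem}

\subsection{Dependence on the unknown}

\begin{cor}\label{cor:rhs}
Let $F:X\times\R\to[0,+\infty)$ be a Borel function. Assume that for each $T>0$ there is $f_T:X\to[0,+\infty)$ in $L^2_\loc$ with $F(\cdot,t)\le f_T$ for $|t|\le T$. Let $v:X\to\R$ be an lsc function with an envelope $u$, such that $M_\theta(v)\le F(\cdot,v)$ everywhere. Then
$$
\MA_\theta(u)=\one_{\{u=v\}}M_\theta(v)\,dV\le F(\cdot,u)\,dV .
$$
\end{cor}

\begin{proof}
Fix a ball $B$ and a constant $c>\sup_Bu$. Let $v'$ be equal to $\min(v,c)$ on $B$ and to $v$ elsewhere, so that $\Fc(v')=\Fc(v)$. On $B\cap\{v\le c\}$ we have $M_\theta(v')\le M_\theta(v)\le f_T$ for some $T$, and the first inequality is an equality where $v<c$. On the open set $B\cap\{v>c\}$ we have $M_\theta(v')dV=\theta_+^n$. It remains to apply Theorem \ref{thm:local} to $v'$ on $B$.
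\end{proof}

\subsection{Big cohomology classes}

The identity in Theorem A involves $M_\theta(v)$ only on the contact set. In the global setting of \cite{GLZ19} the hypothesis can be restricted in the same way.

\begin{thm}\label{thm:big}
Let $(X,\omega)$ be compact K\"ahler, and let $\theta$ be closed and big, with ample locus $\Omega$. Let $v:X\to(-\infty,+\infty]$ be an lsc function with an envelope $u$, and set $K=\{u\ge v\}$. If $M_\theta(v)$ is finite on $K\cap\Omega$ and $\one_KM_\theta(v)\in L^2_\loc(\Omega)$, then $\MA_\theta(u)=\one_{\{u=v\}}M_\theta(v)dV$ on $X$.
\end{thm}

\begin{proof}
Set $v_0=\sup\Fc(v)$, without regularization. Then $\Fc(v_0)=\Fc(v)$. Let $\Fc_c$ consist of those elements of $\Fc(v)$ which are finite and continuous on $\Omega$.

We first check that $v_0=\sup\Fc_c$ on $\Omega$, so that $v_0$ is finite and lsc there. By \cite{Bou04} there is $\psi\in\Fc_c$ with $\theta+dd^c\psi\ge a\omega$ for some $a>0$. Let $\f\in\Fc(v)$. Replacing $\f$ by $\max(\f,\psi)$ we can assume that $\f\ge\psi$. By \cite{Dem92} there are functions $\f_j\searrow\f$ with analytic singularities, hence continuous on $\Omega$, such that $\theta+dd^c\f_j\ge-a\delta_j\omega$ and $\delta_j\to0$. As before $\e_j:=\max_X(\f_j-v)_+\to0$. The functions $(1-\delta_j)(\f_j-\e_j)+\delta_j\psi$ belong to $\Fc_c$ and converge to $\f$ on $\Omega$, as required.

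Let now $q$ be a lower test for $v_0$ at $x\in\Omega$, with $\theta+dd^cq>0$ at $x$. Assume that $v_0(x)<v(x)$. For $\e,r$ and then $\eta\in(0,\e r^2)$ small enough, the function $q'=q-\e|z-x|^2+\eta$ is $\theta$-psh and lies below $v$ on $B(x,r)$, and $q'<v_0$ on $\partial B(x,r)$. By compactness some $\f\in\Fc_c$ exceeds $q'$ on this sphere. Replacing $\f$ by $\max(\f,q')$ in the ball gives an element of $\Fc(v)$ which exceeds $v_0$ at $x$, a contradiction.

Thus $v_0(x)=v(x)$. It follows that $x\in K$ and that $q$ is a lower test for $v$. This shows that $M_\theta(v_0)\le\one_KM_\theta(v)$ on $\Omega$. Theorem \ref{thm:local}, applied to $v_0$, gives $\MA_\theta(u)\le\one_KM_\theta(v)dV$ on $\Omega$. The sets $X\setminus\Omega$ and $\{u>v\}$ are pluripolar, so Proposition \ref{pro:lower} finishes the proof.
\end{proof}

\section{Counterexamples}\label{sec:examples}

\subsection{Conical wells}

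We construct subharmonic functions with very few lower tests by adding many narrow wells of small mass. The wells have conical tips. Rounding off a tip at scale $d$ creates a Laplacian of size $1/d$ on a disc of radius $d$, and this is where the exponent $2$ comes from.

For $0<d<\rho<1$ set
$$
W_{\rho,d}(s):=\begin{cases}
\log s&\text{if }s\ge\rho,\\
\log\rho-1+s/\rho&\text{if }d\le s\le\rho,\\
\log\rho-1+(s^2+d^2)/(2\rho d)&\text{if }0\le s\le d .
\end{cases}
$$
The function $W_{\rho,d}(|z|)$ is subharmonic and $C^{1,1}$ on $\C$. Its Laplacian has mass $2\pi$, vanishes for $|z|>\rho$, and equals $2/(\rho d)$ for $|z|<d$.

The limit $W$ of $W_{\rho,d}$ as $d\to0$ is concave and increasing, and $W_{\rho,d}(0)=(W(0)+W(d))/2$. Hence for $r>\rho$ and $d\le s\le r$,
\begin{equation}\label{eq:well}
W_{\rho,d}(s)-W_{\rho,d}(0)\ge\frac{W(s)-W(0)}2\ge\frac s{2r}\log\frac r\rho .
\end{equation}

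\begin{lem}\label{lem:wells}
Let $w$ be Lipschitz on $\bar\D$, let $O\subset\D$ be open and non-empty, and let $A,\eta>0$. There are a finite set $\Lambda\subset O$ and numbers $m,\rho>0$ such that $m\,\#\Lambda\le\eta$, the closed discs $\bar B(a,\rho)$, $a\in\Lambda$, are disjoint and contained in $O$, and the following holds. For every $d\in(0,\rho)$ the function
$$
p(z):=m\sum_{a\in\Lambda}W_{\rho,d}(|z-a|)
$$
satisfies $|p|\le\eta$ on $\bar\D$, and for each $z\in\bar O$ with ${\rm dist}(z,\Lambda)\ge d$ there is $a\in\Lambda$ with
$$
(w+p)(z)-(w+p)(a)\ge(A+1)|z-a| .
$$
\end{lem}

\begin{proof}
Let $L$ be a Lipschitz constant of $w$, and choose $r\in(0,1)$ with $\eta/(8r)\ge A+L+2$. Let $\Lambda\subset O$ be a finite set which is $r$-dense in $\bar O$. Choose $\sigma\in(0,r)$ so that the discs $B(a,\sigma)$, $a\in\Lambda$, are disjoint and contained in $O$. Set $\rho=e^{-\eta/(2m)}$. If $m$ is small, then $\rho<\sigma$ and
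\begin{gather*}
m\,\#\Lambda\le\min(\eta,\sigma),\qquad m\log(r/\rho)\ge\eta/4,\\
\max_{\bar\D}|p|\le m(|\log\rho|+1)+m\,\#\Lambda\log(2/\sigma)\le\eta .
\end{gather*}

Given $z$, let $a$ be a nearest point of $\Lambda$, so that $s=|z-a|\in[d,r]$. The segment $[a,z]$ stays at distance at least $\sigma$ from the other points of $\Lambda$. The sum of the corresponding terms of $p$ is therefore $1$-Lipschitz on this segment. By \eqref{eq:well},
$$
(w+p)(z)-(w+p)(a)\ge\Big(\frac\eta{8r}-L-1\Big)s\ge(A+1)s . \qedhere
$$
\end{proof}

\subsection{Proof of Theorem B}

We start from a subharmonic function $w_0$ which is Lipschitz on $\bar\D$. For $k\ge1$ we apply Lemma \ref{lem:wells} to $w_{k-1}$, with an open set $O_k$, with $A=k$, and with $\eta_k=2^{-k-1}\min(1,d_1,\dots,d_{k-1})$. This gives $\Lambda_k,m_k,\rho_k$. We then choose $d_k\in(0,\rho_k)$, we let $p_k$ be the corresponding function, and we set
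$$
w_k:=w_{k-1}+p_k,\qquad G_k:=\bigcup_{a\in\Lambda_k}B(a,d_k).
$$
The choices of $w_0$, $O_k$ and $d_k$ are specified below.

The limit $w=\lim w_k$ is continuous on $\bar\D$ and subharmonic in $\D$, and $|w-w_k|\le d_k/4$. Hence for each $z\in\bar O_k\setminus G_k$ there is $a\in\D$ with $w(z)-w(a)>k|z-a|$. On the other hand, if $w$ has a lower test at $z$, then $w(z)-w(a)\le k|z-a|$ for all $a\in\D$ once $k$ is large. Therefore
\begin{equation}\label{eq:notest}
w\text{ has a lower test at }z\ \Longrightarrow\ z\notin\bar O_k\setminus G_k\ \text{ for all large }k .
\end{equation}

We set $v(z)=w(z_1)+|z_2|^2+\dots+|z_n|^2$, so that $(dd^cv)^n=\frac14\Delta w(z_1)\,dV$ as measures. A lower test for $v$ at $z$ restricts to a lower test on each line through $z$ parallel to a coordinate axis. By Hadamard's inequality, $M(v)(z)\le M(w)(z_1)$. It thus suffices to treat the case $n=1$.

\smallskip
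\emph{Proof of (1).} Take $w_0=|z|^2+|{\rm Im}\,z|$ and
$$
O_k=\D\setminus(\R\cup\bar G_1\cup\dots\cup\bar G_{k-1}).
$$
The discs which make up the sets $G_i$ have pairwise disjoint closures, contained in $\D\setminus\R$. Hence $\bar O_k=\bar\D\setminus(G_1\cup\dots\cup G_{k-1})$. By \eqref{eq:notest}, $w$ has no lower test outside $G:=\bigcup_kG_k$, so $M(w)=0$ there.

On $G_k$ the functions $p_i$, $i>k$, are harmonic, and $\Delta w_{k-1}$ is bounded off the real axis. Thus
$$
\Delta w=\Delta w_{k-1}+\frac{2m_k}{\rho_kd_k}\le\frac{c_k}{d_k}\quad\text{on }G_k,
$$
where $c_k$ does not depend on $d_k$. Taking means over small discs, we see that the Laplacian of a lower test at a point of $G_k$ obeys the same bound. Hence $M(w)\le c_k/d_k$ on $G_k$. By the assumption on $\Phi$ we can choose $d_k$ so that
$$
\#\Lambda_k\,d_k^2\,\big(1+\Phi(c_k/d_k)\big)\le2^{-k-1}.
$$
Then $M(w)$ is finite everywhere and $\Phi(M(w))$ is integrable. However $\Delta w\ge\Delta w_0$ charges the real axis.

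\smallskip
\emph{Proof of (2).} Take $w_0=|z|^2$ and $O_k=\D$, and choose $d_k$ with $\log(d_k/2)\le-2^k\#\Lambda_k$. By \eqref{eq:notest}, a point where $w$ has a lower test belongs to $G_k$ for all large $k$. At such a point the logarithmic potential
$$
\sum_{k\ge1}\frac{2^{-k}}{\#\Lambda_k}\sum_{a\in\Lambda_k}\log\frac{|z-a|}2
$$
equals $-\infty$. These points therefore form a polar set. Finally $\Delta w=4+\sum_k\Delta p_k$ is an integrable function, since $\Delta p_k\geq 0$ is a function with integral at most $2\pi\eta_k$. \qed

\begin{rem}\label{rem:compact}
The construction also works on $X=(\mathbb P^1)^n$ with the K\"ahler form $\omega=\sum_jdd^c\log(1+|z_j|^2)$. Run the proof of (1) with $w_0=0$, and set $\gamma=\sum_km_k\#\Lambda_k\le1/2$. Outside $\bar\D$ the function $p_k-m_k\#\Lambda_k\log|z|$ is harmonic, including at infinity, and it is bounded by $\eta_k$. Hence
$$
v=w(z_1)-\tfrac\gamma2\log(1+|z_1|^2)
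$$
is continuous and $\omega$-psh on $X$, smooth for $z_1\notin\bar\D$, and $\MA_\omega(v)\ge\omega^n/2$. After enlarging the constants $c_k$, the density $M_\omega(v)$ is finite everywhere and $\Phi(M_\omega(v))$ is integrable. But $M_\omega(v)$ vanishes on $\{z_1\in\bar\D\setminus G\}$, which has positive measure. Thus $P_\omega(v)=v$ is not a pluripotential supersolution for $f=M_\omega(v)$.
\end{rem}

\begin{rem}\label{rem:zero}
Let $w$ be as in the proof of (2) and let $n\ge2$. The continuous psh function $w(z_1)$ has zero Monge-Amp\`ere measure. It has a second order Taylor expansion only on a pluripolar set, since such an expansion provides a lower test.
\end{rem}

\subsection{A supersolution which is not quasi-continuous}

The next example is a compactly supported variant of the local one in \cite[Section 5.2]{GLZ19}.

\begin{pro}\label{pro:qc}
On every compact K\"ahler manifold $(X,\omega)$ of dimension $n\ge2$ there is a bounded lsc function $v$ such that $M_\omega(v)$ is bounded and $v$ is not quasi-continuous.
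\end{pro}

\begin{proof}
Let $B$ be a ball centered at the origin of a chart, and let $\chi\ge0$ be smooth, compactly supported in $B$, with $\chi(0)>0$. Choose $s\in C^\infty(X)$ such that $\omega+dd^cs$ and $\omega+dd^c(s-\chi)$ are negative on $B$. Set
$$
H=\{z\in B:{\rm Im}\,z_1=0,\ \chi(z)>0\},\qquad v=s-\chi\one_H .
$$
This function is lsc. On each complex line in $B$ parallel to the $z_n$-axis it coincides with $s$ or with $s-\chi$. Hence $M_\omega(v)=0$ on $B$. Outside the support of $\chi$ we have $v=s$, so $M_\omega(v)$ is bounded.

Assume that the restriction of $v$ to the complement of an open set $O$ is continuous. Then every point of $H$ has a neighborhood $V$ with $V\setminus H\subset O$. As $H$ has measure zero, an $\omega$-psh function which is non-positive on $O$ is non-positive on $H$. The global extremal functions thus satisfy $V^*_O\le V^*_H$, and $V_H^*$ is bounded because $H$ is not pluripolar. Since $\sup_XV_O^*$ tends to $+\infty$ as the capacity of $O$ tends to zero \cite{GZ05}, this capacity is bounded from below.
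\end{proof}

\section{Second order differentiability}\label{sec:diff}

In this section $u$ and $h$ are as in Theorem C, and $B_R=B(0,R)$. We write $\psi_r(z)$ for the mean of a function $\psi$ on $B(z,r)$.

We use Ko\l odziej's theorem \cite{Kol98} in the following scaled form. If $s>1$ and $0\le k\in L^s(B_R)$, there is a psh function $g\in C^0(\bar B_R)$ which vanishes on $\partial B_R$ and satisfies
\begin{equation}\label{eq:kol}
(dd^cg)^n=k\,dV,\qquad0\le-g\le C(n,s)\,R^2\Big(R^{-2n}\int_{B_R}k^s\,dV\Big)^{\frac1{ns}} .
\end{equation}

\subsection{Touching by strictly psh functions}

Fix a ball $B\Subset\Omega$. For $\delta>0$ let $\psi^\delta$ be the psh envelope of $u-\delta|z|^2$ in $B$. Since $u$ is continuous, $\psi^\delta+\delta|z|^2\le u$ everywhere in $B$. Let $K_\delta\subset B$ be the set where equality holds.

\begin{lem}\label{lem:contact}
We have $h=0$ almost everywhere in $B\setminus\bigcup_{j\ge1}K_{1/j}$.
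\end{lem}

\begin{proof}
The measure $(dd^c\psi^\delta)^n$ is carried by $K_\delta$ \cite[Corollary 9.2]{BT82}. By \eqref{eq:max},
$$
(dd^c\psi^\delta)^n\le\one_{K_\delta}\big(dd^c(\psi^\delta+\delta|z|^2)\big)^n\le\one_{K_\delta}h\,dV .
$$
Since $\psi^\delta\ge u-\delta\sup_B|z|^2$, the functions $\psi^{1/j}$ converge uniformly to $u$. In the limit $h\,dV\le\one_{\bigcup K_{1/j}}h\,dV$.
\end{proof}

We now show that $u$ is twice differentiable almost everywhere on $K_\delta$. Comparing a solution with mean values is the usual way to prove H\"older continuity, see \cite{GKZ08}. Here we need an error of order $r^2$. We obtain it by correcting the mean value separately on each dyadic annulus, and the term $\delta|z|^2$ absorbs the cost of cutting off the corrections.

\begin{pro}\label{pro:alex}
For each $\delta>0$, the function $u$ has a second order Taylor expansion at almost every point of $K_\delta$.
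\end{pro}

\begin{proof}
Almost every $x\in K_\delta$ has the following properties: $K_\delta$ has density one at $x$, both $u$ and $\psi^\delta$ have $L^1$-expansions at $x$, and the measures $\Delta\psi^\delta$ and $h^pdV$ have finite upper density at $x$. Fix such a point and translate it to the origin. Adding an affine function to $\psi^\delta$, we obtain a psh function $\psi$ with
$$
\psi+\delta|z|^2\le u,\quad\text{with equality on }K_\delta .
$$
Let $Q$ be the $L^1$-expansion of $u$ at $0$. By Lemma \ref{lem:density}, that of $\psi$ is $Q-\delta|z|^2$. Fix $R_*>0$ with $B_{2R_*}\Subset B$. Then
\begin{equation}\label{eq:growth}
\int_{B_R}\Delta\psi+\int_{B_R}h^p\,dV\le CR^{2n},\qquad0<R\le2R_* .
\end{equation}

We claim that for each $\sigma\in(0,\delta/2)$ there is $L>0$ such that, for all small $r>0$,
\begin{equation}\label{eq:key}
u\ge\psi_r+(\delta-2\sigma)|z|^2-(L+\sigma)r^2\quad\text{on }B_{R_*} .
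\end{equation}
Below, the constants $C$ do not depend on $r$, $L$ or $\sigma$.

\smallskip
\emph{Step 1. The bad set is sparse at every scale.} Set
$$
w:=\psi_r+(\delta-\sigma)|z|^2-Lr^2,\qquad U:=\{z\in B_{R_*}:u<w\}.
$$
We have $w\le u_r-\sigma|z|^2$, and $u_r\to u$ uniformly because $u$ is continuous. Hence $U\subset B_{R_*/2}$ when $r$ is small.

The function $\psi_r-\psi$ is the convolution of $\Delta\psi$ with a non-negative kernel, supported in $\bar B_r$, whose integral is a dimensional multiple of $r^2$. By \eqref{eq:growth} we get $\int_{B_R}(\psi_r-\psi)dV\le Cr^2R^{2n}$ for $r\le R\le R_*$. On $U$ we have $\psi_r-\psi>Lr^2$, so the volume of $U\cap B_R$ is at most $CR^{2n}/L$. Fix $s\in(1,p)$. H\"older's inequality and \eqref{eq:growth} give
\begin{equation}\label{eq:sparse}
R^{-2n}\int_{U\cap B_R}h^s\,dV\le CL^{-(1-s/p)},\qquad r\le R\le R_* .
\end{equation}

\smallskip
\emph{Step 2. Corrections on dyadic annuli.} Set $R_k=2^kr$ for $0\le k\le N$, where $R_N\in[R_*/2,R_*)$. The sets $A_0=B_r$ and $A_k=B_{R_k}\setminus B_{R_{k-1}}$, $1\le k\le N$, cover $U$. Let $g_k$ be the solution \eqref{eq:kol} on $B_{3R_k}$ with density $\one_{U\cap A_k}h$. By \eqref{eq:sparse},
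$$
-\eta R_k^2\le g_k\le0,\qquad\text{where }\ \eta:=CL^{-\frac{1-s/p}{ns}} .
$$
Choose smooth functions $0\le\chi_k\le1$, equal to $1$ near $\bar A_k$, with $|D^2\chi_k|\le CR_k^{-2}$. We take $\chi_0$ supported in $B_{2r}$, and $\chi_k$ supported in $B_{2R_k}\setminus B_{R_k/4}$ for $k\ge1$. Each point lies in at most five of these supports. Set
$$
\gamma_k:=\max(g_k,-\eta R_k^2\chi_k)\le0 .
$$
This function equals $g_k$ near $\bar A_k$. It vanishes where $\chi_k=0$, and we extend it by zero to $\C^n$. It is continuous, and $dd^c\gamma_k\ge-C\eta\,dd^c|z|^2$. Since $R_k\le4|z|+r$ on the support of $\chi_k$, we also have $\gamma_k\ge-C\eta(|z|^2+r^2)$.

We now fix $L$ so large that $5C\eta\le\sigma$ for the constants in these two bounds. As $\sigma<\delta-\sigma$, the continuous function $\tilde w:=w+\sum_k\gamma_k$ is psh on $B_{R_*}$, and $\tilde w-g_k$ is psh near $\bar A_k$ for each $k$. Therefore
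$$
(dd^c\tilde w)^n\ge\one_Uh\,dV,\qquad w-\sigma(|z|^2+r^2)\le\tilde w\le w .
$$
The open set $U'=\{u<\tilde w\}$ is contained in $U\Subset B_{R_*}$. We have $(dd^cu)^n\le(dd^c\tilde w)^n$ in $U'$ and $u=\tilde w$ on $\partial U'$. The comparison principle \cite{BT76} shows that $U'$ is empty. This proves \eqref{eq:key}.

\smallskip
\emph{Conclusion.} Fix $\e\in(0,1)$, let $y\to0$, and take $r=\e|y|$. Since $B(y,r)\subset B_{2|y|}$, the $L^1$-expansions give
$$
|u_r(y)-Q(y)|+\big|\psi_r(y)-Q(y)+\delta|y|^2\big|\le C\e^2|y|^2+o(|y|^2).
$$
Using $u\le u_r$ and \eqref{eq:key}, we see that every limit value of $(u(y)-Q(y))/|y|^2$ lies between $-2\sigma-(L+\sigma+C)\e^2$ and $C\e^2$. We let $\e\to0$ and then $\sigma\to0$.
\end{proof}

\subsection{Partial regularity and proof of Theorem C}

By Lemma \ref{lem:contact} and Proposition \ref{pro:alex}, $u$ has a second order Taylor expansion at almost every point of $\{h>0\}$. Consider such a point which is also a Lebesgue point of $h$, and translate it to the origin. Write the expansion as $\ell+Q$, with $\ell$ affine and $Q$ a quadratic form. Then
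$$
u^r(z):=r^{-2}\big(u(rz)-\ell(rz)\big)\longrightarrow Q(z)
$$
locally uniformly as $r\to0$. Hence $Q$ is psh, and the convergence of the Monge-Amp\`ere measures gives $\det(Q_{j\bar k})=h(0)$. The lower tests $\ell+Q-\e|z|^2$ show that $M(u)(0)\ge h(0)$. On the other hand $M(u)\le h$ almost everywhere, by Proposition \ref{pro:lower}. This proves (1).

\smallskip

To prove (2) we use Savin's small perturbation theorem \cite{Sav07}. This way of passing from second order differentiability to partial regularity is well known, see \cite{ASS12,Fan25}. The statement we need is the following. Let $G(S,t,z)$ be continuous and non-decreasing in the real symmetric matrix $S$, with $G(0,0,z)=0$ for $z\in B_1$. Assume that $G$ is uniformly elliptic and has bounded $C^2$ norm for $|S|,|t|\le a$. Then there is $c>0$, depending only on these bounds, on $a$ and on the dimension, such that every continuous viscosity solution of $G(D^2w,w,z)=0$ in $B_1$ with $|w|\le c$ is $C^{2,\alpha}$ in $B_{1/2}$, for some $\alpha>0$.

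Assume that $h=F(z,u)$ with $F$ smooth and positive, and keep the point chosen above. For a hermitian matrix $H$, let $\det_+H$ be $\det H$ if $H\ge0$ and $0$ otherwise. This function is continuous and non-decreasing. Continuous pluripotential solutions with continuous density are viscosity solutions \cite{EGZ11}. Thus $u^r$ is a viscosity solution of
\begin{equation}\label{eq:rescaled}
{\det}_+(u^r_{j\bar k})=F_r(z,u^r),\qquad F_r(z,t):=F(rz,\ell(rz)+r^2t).
\end{equation}
The function $F_r$ depends smoothly on $r$. For $r=0$ it is the constant $h(0)$, and $Q$ is a strictly psh solution. The implicit function theorem provides, for small $r$, solutions $\phi^r$ of \eqref{eq:rescaled} with $\phi^r=Q$ on $\partial B_1$, which converge to $Q$ in $C^{4,1/2}(\bar B_1)$.

The difference $w=u^r-\phi^r$ tends to zero uniformly on $B_1$, and it is a viscosity solution of
$$
{\det}_+(\phi^r_{j\bar k}+w_{j\bar k})-F_r(z,\phi^r+w)=0 .
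$$
This equation satisfies the hypotheses of Savin's theorem, uniformly for small $r$. Hence $u$ is $C^{2,\alpha}$ near the origin. Its complex Hessian is positive definite there since $F>0$, so $u$ is smooth near the origin by Schauder theory. The open set on which $u$ is smooth therefore has full measure. \qed

\end{document}
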